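\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath}
\def\gg{\mathfrak{g}}\def\gk{\mathfrak{k}}\def\gl{\mathfrak{l}}
\def\gu{\mathfrak{u}}\def\gs{\mathfrak{s}}\def\gm{\mathfrak{m}}
\def\gn{\mathfrak{n}}\def\ga{\mathfrak{a}}
\def\gso{\mathfrak{so}}\def\gsu{\mathfrak{su}}\def\gsp{\mathfrak{sp}}
\def\C{\mathbb{C}}\def\E{\mathbb{E}}\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}
\def\cO{\mathcal{O}}\def\cJ{\mathcal{J}}\def\cL{\mathcal{L}}
\def\la{\langle}\def\ra{\rangle}\def\bpi{\overline{\pi}}
\def\pf{\noindent{\bf Proof.} }\def\eop{\hfill$\square$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\case}[1]{\medskip\refstepcounter{equation}\noindent
{\bf\theequation.} {\sc #1.}\ }

\title{The Unitary Continuation of the\\ Borel -- de Siebenthal Discrete Series}
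\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a simply connected simple Lie group $G_0$ that has discrete series
and is not of hermitian type. \O rsted and Wolf computed the $K_0$--spectra
of its Borel -- de Siebenthal discrete series, and noted that the
$K_0$--types survive on a larger set of parameters. On that whole set the
cohomology module has a unique irreducible submodule. We determine exactly
when this submodule is unitarizable, for every $G_0$, linear or not, and for
every irreducible inducing bundle. This is the non--hermitian counterpart
of the classification of unitary highest weight modules.
\end{abstract}

\section{Introduction}\label{sec1}

The holomorphic discrete series does not end where square integrability
ends. Its $K_0$--spectrum makes sense for all values of the central
parameter, and the lowest $K_0$--type generates a unitary representation on
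a half line and at finitely many further points. Enright, Howe and Wallach
\cite{EHW}, and Jakobsen \cite{J}, found those values for every vector bundle.
\medskip

For the other groups with discrete series, \O rsted and Wolf \cite{OW}
proposed the Borel -- de Siebenthal discrete series as the substitute. Their
main theorem assumes that the inducing bundle is sufficiently negative. It
gives the $K_0$--spectrum, the lowest $K_0$--type, and admissibility for a
simple factor $K_1$ of $K_0$. They asked what happens to the structure and
the unitarity of these modules for less negative bundles. We settle the
unitarity question on the entire range in which the lowest $K_0$--type
exists. The answer is an explicit list, and it comes with the $K_0$--spectrum
of each unitary module.
\medskip

The closest earlier work is that of Enright, Parthasarathy, Wallach and Wolf
\cite{EPWW}. They transferred the question to a generalized Verma module,
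proved unitarity up to the first point of reducibility, and constructed
ladder representations. Gross and Wallach \cite{GW} treated line bundles for
quaternionic groups (see also \cite{Lo}), and Knapp \cite{Kn} treated line
bundles for $\gso(2p,2q)$ with $2\leqq p\leqq q$. Vogan's theorem \cite{V1}
covers the weakly fair range. For real rank one and for $G_2$ \cite{V2} the
full unitary dual is known. For linear groups the algorithm of \cite{ALTV}
decides any one parameter, and the Langlands quotients of minimal principal
series of split exceptional groups have been settled (see \cite{M}); these
include finitely many of our parameters. The paper \cite{PRS} continues
\cite{OW} within the discrete series. We know of no earlier classification
for general groups and vector bundles.
\medskip

Our starting point is Parthasarathy's inequality, used as in \cite{P},
\cite{EHW} and \cite{EPWW}. In the hermitian case one combines it with the
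decomposition of a multiplicity free symmetric algebra, and that is not
available here. Two observations replace it. A first violation of the
inequality is a singular vector for another value of the parameter, so it
obeys arithmetic constraints. Also, the mean Casimir eigenvalue of its
derivatives is a quadratic function of their order. No computer calculation
is used.
\medskip

In Section \ref{sec2} we set up the modules, and in Section \ref{sec3} we
prove the general criteria. Sections \ref{sec4} and \ref{sec5} contain the
classification for classical and exceptional groups. Finitely many bundles
need the invariant theory of a prehomogeneous space, and they are treated in
Section \ref{sec6}. Section \ref{sec7} collects everything in the main
result, Theorem \ref{main}, and closes with the example of split $E_8$.

\section{Notation and the Continued Series}\label{sec2}

Let $G_0$ be connected, simply connected, simple, noncompact and not of
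hermitian type. Let $K_0$ be a maximal compact subgroup, and assume that it
contains a Cartan subgroup $T_0$ of $G_0$. Complexification is indicated by
dropping the subscript $0$, and $\gg=\gk+\gs$ is the Cartan decomposition.
Fix a Borel -- de Siebenthal positive system $\Delta^+$, with simple roots
$\Psi=\{\psi_1,\dots,\psi_\ell\}$ in Bourbaki order, fundamental weights
$\xi_i$, and Weyl group $W$. Its only noncompact simple root is $\nu$, with
fundamental weight $\nu^*$.

Let $\Delta_i$, $|i|\leqq2$, be the set of roots with $\nu$--coefficient $i$.
This grades $\gg=\gu_{-2}+\gu_{-1}+\gl+\gu_1+\gu_2$, with even part $\gk$.
Put $V=\gu_1$ and $\gu_-=\gu_{-1}+\gu_{-2}$. Let $\rho_i$ be half the sum of
$\Delta_i\cap\Delta^+$, and $\rho=\rho_0+\rho_1+\rho_2$. The lowest root
$\delta$ of $\Delta_2$ is long, and $(\Psi\setminus\{\nu\})\cup\{\delta\}$ is
a simple system for $\gk$. Let $K_1$ be the simple factor of $K_0$ that has
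$\delta$ as a root.

Give $D=G_0/L_0$ the holomorphic tangent space $\gu_-$. Let $Y=K_0/L_0$ and
$s=\dim_\C Y$. Our $\gu_i$ is the $\gu_{-i}$ of \cite{OW}; this makes discrete
series parameters dominant. Let $E_\gamma$ be the irreducible $L_0$--module
of highest weight $\gamma$, and $\E_\gamma\to D$ its bundle. Write
$$
\gamma=\gamma_0+t\nu^*,\quad \gamma_0=\sum_{\psi_i\ne\nu}n_i\xi_i,\quad
\lambda=\gamma+\rho_0-\rho_1-\rho_2,\quad z=-\la\lambda,\nu^\vee\ra .
$$
Our parameters are $\gamma_0$ and $z$. Here $z\in\frac12\Z$ if $\nu$ is long
and $z\in\Z$ if $\nu$ is short. The hypothesis of \cite{OW} is $z<0$. Ours is
\begin{equation}\label{K}
\la\lambda+\rho_1,\delta\ra>0 .
\end{equation}

Let $P=E_\gamma\otimes S(V)$. Call $\sigma$ a {\em type} if
$E_{\gamma+\sigma}$ occurs in $P$, and let $P_\sigma$ be the isotypic
component. Its degree in $S(V)$ is the {\em level} of $\sigma$.

Let $N=U(\gg)\otimes_{U(\gl+\gu_-)}E_\gamma$, and let $N^h$ be its
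$L_0$--finite hermitian dual. The $\gg_0$--invariant form $\la\ ,\ \ra$,
normalized to be positive on $E_\gamma$, embeds the irreducible quotient
$\overline N$ of $N$ as the unique irreducible submodule of $N^h$. Since
$N/\gu_2N=P$, the Fischer inner product identifies the $\gu_{-2}$--invariants
of $N^h$ with $P$. If $\{X_i\}$ is an orthonormal basis of $V$, then
$-\overline{X_i}\in\gu_{-1}$ acts on $P$ as the derivative $\partial_i$, the
Fischer adjoint of multiplication by $X_i$. Put $H=\overline N\cap P$.

Let $\Gamma^j$ be the derived Zuckerman functors from $L_0$ to $K_0$. The
Harish--Chandra module of $H^j(D;\cO(\E_\gamma))$ is $\Gamma^j(N^h)$
\cite{Wo}. Put $\pi_\lambda=\Gamma^s(N^h)$ and
$\bpi_\lambda=\Gamma^s(\overline N)$. The next statement is in substance
the transfer principle of \cite{EPWW} and \cite{GW}.

\begin{proposition}\label{transfer}
$H^s(Y;\cO(\E_\gamma))\ne0$ if and only if {\rm(\ref{K})} holds. In that case
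$\Gamma^j(N^h)=0$ for $j\ne s$, and $\pi_\lambda$ is $K_1$--admissible with
$K_0$--spectrum $\sum_m H^s(Y;\cO(\E_\gamma\otimes S^m(V)))$. Further,
$\bpi_\lambda$ is the unique irreducible submodule of $\pi_\lambda$, and it is
unitarizable if and only if $\la\ ,\ \ra$ is positive definite on $H$.
\end{proposition}

\pf The first assertion is the Bott--Borel--Weil Theorem. Assume (\ref{K}).
We have $\la\beta,\delta^\vee\ra\in\{0,1\}$ for $\beta\in\Delta_1$. So for
each type $\sigma$ the weight $\chi=\lambda+\rho_1+\sigma$ is dominant,
regular and integral for $\gk$. The module
$N_\gk(\chi)=U(\gk)\otimes_{U(\gl+\gu_{-2})}E_{\gamma+\sigma}$ is therefore
irreducible. Its only nonzero derived module is
$\Gamma^sN_\gk(\chi)=H^s(Y;\cO(\E_{\gamma+\sigma}))$, the $K_0$--type of
infinitesimal character $\chi$. These modules filter $N$, and distinct
$\chi$ are not conjugate. Hence $N$, $N^h$ and their subquotients are direct
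sums of them. This gives the vanishing and the spectrum. The $K_1$--type
determines the level, because $\nu^*$ is a multiple of $\rho_2$, and that
gives admissibility.

The action of $\gs$ on $\pi_\lambda$ is obtained by applying $\Gamma^s$ to
$\gs\otimes N^h\to N^h$. The parameters $\chi\pm\beta$ that occur in
$\gs\otimes N_\gk(\chi)$ are still dominant, so that module too is a direct
sum of generalized Verma modules. Thus $\Gamma^s$ kills no nonzero map
$\gs\otimes N_\gk(\chi)\to N_\gk(\chi')$. It follows that a $\gk$--submodule
of $N^h$ is $\gg$--stable exactly when its image under $\Gamma^s$ is, and so
$\bpi_\lambda$ is the unique irreducible submodule.

Finally, an invariant form on a module induces one on its $\Gamma^s$,
functorially in the underlying $\gk$--module. A form on $N_\gk(\chi)$ that
is positive on $E_{\gamma+\sigma}$ induces a positive form
(\cite[\S\S6--7]{EPWW}, \cite[Chapter VI]{KnV}). \eop

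\section{Positivity and Obstructions}\label{sec3}

The objects $N$ and $H$ make sense for all real $z$. The space $P$, its
types and the $\partial_i$ do not depend on $z$. For a type of level $m>0$
define $c(\sigma)$, and a number $z_\sigma$ independent of $z$, by
$$
c(\sigma)=|\lambda+\sigma|^2-|\lambda|^2=m|\nu|^2(z_\sigma-z).
$$
Let $\cJ$ be the $S(V)$--submodule of $P$ generated by the $P_\sigma$ of
positive level with $c(\sigma)\leqq0$. Let $\cJ_0$ be generated by those with
$c(\sigma)=0$. A {\em generator} is a type that occurs in $\cJ/V\cJ$, and an
{\em obstruction} is a generator with $c(\sigma)<0$. Thus there is no
obstruction if and only if $\cJ=\cJ_0$.

\begin{proposition}\label{crit}
{\rm 1.} The form is positive definite on $H$ if and only if there is no
obstruction. In that case $H\cong P/\cJ_0$ as $L_0$--module.

{\rm 2.} Let $\sigma$ be a generator, and let $\lambda'$ have parameters
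$(\gamma_0,z_\sigma)$. Then $\lambda'+\sigma\in W\lambda'$. If $\gg$ is not
$G_2$ then $2z_\sigma\in\Z$.
\end{proposition}

\pf The Casimir operator of $\gg$, applied to $v\in H\cap P_\sigma$, gives
\begin{equation}\label{dirac}
c(\sigma)\la v,v\ra=2\sum\nolimits_i\la\partial_iv,\partial_iv\ra .
\end{equation}
If $v\in P_\sigma\setminus H$ and all $\partial_iv\in H$, then $\gu_-$ kills
the image of $v$ in $N^h/\overline N$. In that situation
\begin{equation}\label{sing}
N\text{ is reducible, }\ \lambda+\sigma\in W\lambda,\ \text{ and }c(\sigma)=0 .
\end{equation}
By induction on the level, (\ref{dirac}) and (\ref{sing}) show that the
Fischer orthocomplement $\cJ^\perp$ lies in $H$ and that the form is positive
definite on it.

For a generator $\sigma$ choose $0\ne v\in P_\sigma$ orthogonal to $V\cJ$.
The $\partial_iv$ lie in $\cJ^\perp$ and are not all zero. If $c(\sigma)<0$
then $v\in H$ by (\ref{sing}), and $\la v,v\ra<0$. If $c(\sigma)=0$ then
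$v\notin H$ by (\ref{dirac}). On the other hand, if $H\ne\cJ^\perp$ then an
isotypic vector of least level in $H\cap\cJ$ is such a $v$, so its type is an
obstruction. This proves 1.

Lowering $z$ to $z_\sigma$ only enlarges $\cJ^\perp$. There $c(\sigma)=0$, so
$v\notin H$ and (\ref{sing}) applies. Reducibility of $N$ requires
$\la\lambda',\alpha^\vee\ra\in\Z$ for some $\alpha\in\Delta_1\cup\Delta_2$.
Outside $G_2$, the coefficient of $\nu^\vee$ in $\alpha^\vee$ is $1$ or $2$.
\eop

Let $Z_m$ be the least $z_\sigma$ among the types of levels $1,\dots,m$.

\begin{lemma}\label{count}
If there is no obstruction at $z$, and $z>z_\sigma$ for a type of level $m$,
then $z\in\{Z_1,\dots,Z_{m-1}\}$.
\end{lemma}

\pf Take the least $j$ with $z\geqq Z_j$. Then $\cJ$ vanishes below level
$j$, so $z>Z_j$ would give an obstruction. Thus $z=Z_j>Z_m$. \eop

Let $C$ denote the Casimir eigenvalue for $[\gl,\gl]$, with values $C_0$ on
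$E_\gamma$ and $C_V$ on $V$.

\begin{lemma}\label{mean}
Let $\sigma$ be an obstruction of level $m\geqq2$ and Casimir eigenvalue
$C_m$. Suppose that $C\geqq\epsilon$ on $S^m(V)$; one can always take
$\epsilon=0$. For $j=1$ and for $j=m-1$ there is a type of level $j$ with
$c>0$ and
$$
C\leqq\tfrac1m\bigl((m-j)C_0+jC_m-\epsilon\bigr)+C_V .
$$
For $j=m-1$ it can be chosen to occur in $E_{\gamma+\sigma}\otimes V^*$.
\end{lemma}

\pf View the vector $v$ above as a unit vector in
$E_\gamma\otimes V^{\otimes m}$, symmetric in the factors $V$. Let $A(j)$ be
the expectation in $v$ of the Casimir operator of the first factors
$E_\gamma\otimes V^{\otimes j}$, and $B(j)$ that of $V^{\otimes j}$. A Casimir
operator is a sum of terms that involve one or two factors. By symmetry, $A$
and $B$ are quadratic in $j$ with the same coefficient $\omega$ of $j^2$. Hence
$$
A(j)=\tfrac1m\bigl((m-j)C_0+jC_m\bigr)-j(m-j)\omega,\qquad
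B(m)=mC_V+m(m-1)\omega\geqq\epsilon .
$$
So $A(1)$ and $A(m-1)$ satisfy the stated bound. For $0<j<m$ we have
$v\in\cJ^\perp\otimes V^{\otimes(m-j)}$. Therefore $A(j)$ is an average of
values of $C$ over types with $c>0$ that occur in
$E_{\gamma+\sigma}\otimes(V^*)^{\otimes(m-j)}$. \eop

We also need to pass to Levi subalgebras. For $J\subset\Psi$ let
$\gm_J+\gn_J$ be the standard parabolic subalgebra, and $\Delta_J$ the root
system of $\gm_J$. By \cite{PRV}, the multiplicity of $\sigma$ is the dimension
of the space of vectors of weight $\sigma$ in $S(V)$ that are killed by all
the $e_i^{n_i+1}$, where $e_i$ is a root vector for $\psi_i\ne\nu$. Consequently
\begin{equation}\label{levi}
\text{a type $\sigma$ for $\gm_J$ is a type for $\gg$ whenever
$\gamma+\sigma$ is $\gl$--dominant.}
\end{equation}

From now on we assume (\ref{K}). Let $\pi^J$ be the module for $\gm_J$ that is
cohomologically induced from the character $\lambda-\rho$ of $T_0$, and
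$\bpi^J$ its constituent through the lowest compact type. On the simple factor
that contains $\nu$ these are the modules with the same $n_i$ and $z$. If
that factor is hermitian, $\bpi^J$ is a lowest weight module. If not, then
$\delta\in\Delta_J$, and (\ref{K}) is the same condition for $\gm_J$ as for $\gg$.

Write $\cL_j$ for cohomological induction and $S$ for its middle degree. We use
the following theorem (\cite[\S7]{V1}, \cite[\S6.7]{Wa}). Let $M$ be an
irreducible unitary module for $\gm_J$. If the $\gg$--module induced from
$M\otimes\C_{(2+t)\rho(\gn_J)}$ on the opposite parabolic is irreducible for
all real $t\geqq0$, then $\cL_S(M)$ is unitary or zero. The next result is a
relative form of Vogan's length argument for the weakly fair range; compare
\cite{A} for the hermitian case.

\begin{proposition}\label{ind}
Let $I\subset J\subset\Psi$ with $\bpi^J$ unitarizable. Let $\zeta$ be the
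component of $\lambda$ orthogonal to $I$. Let $\tau$ run over the nonzero sums
of roots in $\Delta^+\setminus\Delta_J$. Then $\bpi_\lambda$ is unitarizable if
either

{\rm 1.} $\dim\bpi^I=1$, and $2\la\zeta,\tau\ra+|\tau|^2>0$ for all $\tau$, or

{\rm 2.} $\bpi^I$ is a minimal representation of $E_6$ or $E_7$, and
$\la\zeta,\tau\ra\geqq0$ for all $\tau$.
\end{proposition}

\pf First, $\bpi_\lambda$ is a subquotient of $\cL_S(\bpi^J)$. By induction in
stages it is a subquotient of some $\cL_j(M)$, where $M$ is a constituent of
$\pi^J$. Apply the multiplicity bound \cite[Theorem 5.35]{KnV} and Kostant's
theorem to its lowest $K_0$--type. They give
$w(\lambda+\rho_1)=\lambda+\rho_1+\sigma+\sigma'$. Here $w\in W(\gk)$ has length
$S-j$, the type $\sigma$ occurs in $M$, and $\sigma'$ is a sum of roots in
$\Delta_1$. By (\ref{K}), $w=1$ and $\sigma=0$, so $j=S$ and $M=\bpi^J$. In
the same way $\bpi^J$ is a subquotient of the module induced from $\bpi^I$.

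Let $F\subset S(\gn_J)$ be an irreducible $\gm_J$--module of positive degree.
Tensoring commutes with induction. So, with the usual $\rho$--shifts, every
infinitesimal character $\lambda'$ in $\bpi^J\otimes F$ comes from one in
$\bpi^I\otimes F$. In case 1 this means $\lambda'=\zeta+\rho_I+\tau$ with
$\tau$ dominant for $I$, while $|\lambda|=|\zeta+\rho_I|$. Thus
$|\lambda'|>|\lambda|$. In case 2 the central part of $\lambda'$ is longer than
$\zeta$. Its semisimple part is an integral infinitesimal character attached
to the minimal or zero orbit, so its dominant conjugate is singular for at
most one simple root. The shortest such weight is $\rho_I-\xi_4$, which belongs
to the minimal representation (this is weak unipotence, \cite[\S5]{BV}).
Again $|\lambda'|>|\lambda|$.

The inequality persists after adding $t\rho(\gn_J)$ to both weights. But the
lowest degree part of a proper submodule of the induced module would give
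equality. So the theorem just quoted applies. \eop

\section{Classification: the Classical Groups}\label{sec4}

Here $\gg_0=\gso(2p,r)$ with $p\geqq2$, $r\ne2$ and $q=[r/2]$, or
$\gg_0=\gsp(p,q)$. Then $V=\C^p\otimes\C^r$ or $\C^p\otimes\C^{2q}$. In the
standard coordinates $\varepsilon_1,\dots,\varepsilon_p,\eta_1,\dots,\eta_q$
write $\lambda=(x_1,\dots,x_p;y_1,\dots,y_q)$. Unless $r=1$ we have
$z=y_1-x_p$. Condition (\ref{K}) reads $x_{p-1}+x_p>-r$ in the orthogonal case
and $x_p>-q$ in the symplectic case.

Let $\kappa$ be the highest weight of $E_\gamma$ on $\gso(r)$ or $\gsp(q)$.
An outer automorphism lets us assume $\kappa_q\geqq0$. Let $b$ be the number of
$\kappa_j$ equal to $\kappa_1$. Let $a$ be maximal with $x_{p-a+1}=x_p+a-1$, and
call that entry $\bar x$. Note that $a\geqq2$ forces $x_p\geqq-r/2$ in the
orthogonal case.

\begin{theorem}\label{classical}
The module $\bpi_\lambda$ is unitarizable exactly in the following cases.

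{\rm (a)} $\kappa_1\geqq1$, and either $z\leqq\max(a,b)$ or $z$ is an integer
$\leqq a+b-1$.

{\rm (b)} $\gg_0$ is orthogonal, $\kappa_1=\frac12$ or $r=1$, and
$\bar x\geqq-\frac12$.

{\rm (c)} $\gg_0$ is orthogonal, $r\geqq3$, $\kappa=0$, $x_p\geqq-r/2$, and
$h_1+h_2\geqq1$. Here $X=\{x_1,\dots,x_p\}$, with $x_p$ deleted if $a=1$ and
$x_p=-r/2$, and $h_1<h_2$ are the first two elements of $\min X+\Z_{\geqq0}$
not in $X$.

{\rm (d)} $\gg_0$ is symplectic, $\kappa=0$, and either $p=1$, or $a\geqq2$ and
$\bar x\geqq0$, or $a=1<p$ and $x_p+\bar x'\geqq-1$. Here $\bar x'$ is defined
like $\bar x$ from $(x_1,\dots,x_{p-1})$.
\end{theorem}

The proof occupies the rest of this section.

\case{Case $\kappa_1\geqq1$}
For $j\leqq\min(a,b)$ the constituent $\Lambda^j\otimes\Lambda^j$ of $S^j(V)$
gives the type
$\sigma_j=\sum_{i=1}^j(\varepsilon_{p-a+i}-\eta_{b+1-i})$, with
$z_{\sigma_j}=a+b-j$. Suppose that there is no obstruction. Then
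$z\leqq a+b-1$. If $z\notin\Z$, Proposition \ref{crit} shows that every
generator leaves $\sum|y_i|$ unchanged. Each factor $V$ changes that sum by
at most $1$, and $\sigma_j$ lowers it by $j$. So $\sigma_j$ does not occur in
$\cJ$, and $z<\max(a,b)$.

Conversely, let $\gm_J$ correspond to $\gu(p,q)$. The condition in (a) is the
condition of \cite{EHW} for unitarity of $\bpi^J$. The weights $\tau$ of
Proposition \ref{ind} have nonnegative integer coordinates. So it suffices to
find $I$ with $\dim\bpi^I=1$ and all coordinates of $\zeta$ greater than
$-\frac12$. If $z\leqq b$ then $x_p\geqq y_b-1\geqq0$, and we take $I$ empty.
Otherwise $a\geqq2$, and so $x_p+y_1\geqq0$.

If $z\in\Z$, take $I$ of type $\gsu(a',b')$ with $a'\leqq a$, $b'\leqq b$ and
$a'+b'=z+1$. Then $\bpi^I$ is a character. The entries involved are
$x_p,x_p+1,\dots,y_1$, and $\zeta$ replaces them by their mean, which is
nonnegative. If $z\notin\Z$ then $z<a$, so $\bar x>y_1-1$. Take $I$ of type
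$\gsu(a)$ on the entries $x_p,\dots,\bar x$, whose mean exceeds $-\frac12$. In
both cases the other entries are nonnegative.

\case{Necessity in the other cases}
For $\kappa_1=\frac12$ or $r=1$ there is a level $1$ type with $c=2\bar x+1$.
Now let $\kappa=0$. The level $1$ types have $c=2x_i+r$, or $c=2(x_i+q+1)>0$
in the symplectic case, and the least value is at $x_i=\bar x$. This gives
$x_p\geqq-r/2$ in (c).

The quadratic invariants of $O(r)$ form $S^2\C^p$, and those of $Sp(q)$ form
$\Lambda^2\C^p$. By Pieri's rule they give a level $2$ type with
$c=2(h_1+h_2-1)$ in (c), and with $c=4\bar x$ or $2(x_p+\bar x'+1)$ in (d).
This type does not lie in $V\cJ$. Indeed $\cJ$ is zero at level $1$ unless
$x_p$ was deleted. In that case its level $1$ part raises $x_p$, and our type
does not. So $c\geqq0$ is necessary.

\case{Sufficiency in the other cases}
Assume (b), (c) or (d). Let $\sigma$ be an obstruction. Let $(x';y)$ be the
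parameter at $z_\sigma$, and put $(x'';y'')=(x';y)+\sigma$. Then
$x_i''\geqq x_i'>x_i$. By Proposition \ref{crit} the two weights have the same
entries up to order and sign. Consider the entries in $y_1+\Z$ of absolute
value greater than $y_1$. Since $x_p'>-y_1-1$, those in $(x';y)$ are positive
entries $x_i'$. The corresponding $x''_i$ account for all of them, so
$y_1''\leqq y_1$. Thus $\sigma$ is trivial on $\gso(r)$ or $\gsp(q)$ in (c) and
(d), and is a spin or half--spin module in (b). For $r=1$ this is automatic.
It is now enough to prove $c\geqq0$ on that part of $P/\cJ_0$.

Let $\ga=\mathfrak{osp}(1|2p)$, $\gsp(2p,\R)$ or $\gso^*(2p)$ in (b), (c) or
(d). Its positive part $\ga^+$ is $\C^p+S^2\C^p$, $S^2\C^p$ or $\Lambda^2\C^p$.
Let $M=U(\ga^+)\otimes F$ be the generalized Verma module with parameter $x$.
Up to a character, $F$ is the $\mathfrak{gl}(p)$--factor of $E_\gamma$, and has
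highest weight $\varpi=(x_i-x_p-p+i)_i$. By the first fundamental theorem of
invariant theory, $M$ maps onto
$$
{\rm Hom}_{Spin(r)}(\mathbb S,P),\qquad P^{O(r)},\qquad\text{or}\qquad P^{Sp(q)} .
$$
Here $\mathbb S$ is the full spin module, and $\C^p\subset\ga^+$ acts by
precomposition with Clifford multiplication by the $p$ vector variables. The
preimage of $\cJ_0$ is $\ga^+$--stable.

By the Casimir identity for $\ga$, the number $c=|x+\sigma|^2-|x|^2$ is the
eigenvalue of $\sum A_jA_j^*$ for a suitable basis $\{A_j\}$ of $\ga^+$. Hence
the maximal submodule $M'$ is generated over $\ga^+$ by types with $c=0$, and it
maps into $\cJ_0$. Also $c\geqq0$ on $M/M'$ if that module is unitary.

Suppose first that $x_p$ was not deleted. Then $M/M'$ is unitary by
\cite{KaV} in (c) and by \cite{EHW} in (d). In (b) put $k=2x_p+2p-1$. The
hypothesis says that $\varpi$ has at most $k/2$ rows. The algebra $\ga$ acts
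unitarily on spinor valued polynomials on $\C^p\otimes\C^k$, by Clifford
multiplications and Dirac operators. A harmonic highest weight vector of
shape $\varpi$, times a highest weight spinor, is killed by the Dirac operators
and generates $M/M'$.

In (c) the remaining $SO(r)$--invariants are products of $P^{O(r)}$ with the
determinants $\Lambda^r\C^p$. Such a factor raises $r$ distinct entries, all at
least $-r/2$. So it changes $c$ by at least $\sum_{i=0}^{r-1}(2i+1-r)=0$.

Finally let $a=1$ and $x_p=-r/2$ in (c). Then $\cJ_0$ contains the level $1$
type that raises $x_p$. The first column of $\varpi$ has length $p-1$, and we
identify $\Lambda^{p-1}\C^p$ with $(\C^p)^*$. This embeds each level of $P$, as
$SL(p)$--module, in copies of some $(\C^p)^*\otimes(\C^p)^{\otimes n}$. All
contractions vanish on $\cJ_0^\perp$, and in a traceless tensor of this kind
every highest weight has last coordinate $-1$. Thus no type in $P/\cJ_0$
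raises $x_p$. All its highest weight vectors come from the module $P$ for
$(x_1,\dots,x_{p-1})$, and the preceding argument applies to that module. \eop

\section{Classification: the Exceptional Groups}\label{sec5}

Up to automorphism, $\nu$ is $\psi_2$ in $G_2$; $\psi_1$ or $\psi_4$ in $F_4$;
$\psi_2$ or $\psi_5$ in $E_6$; $\psi_1$, $\psi_2$ or $\psi_6$ in $E_7$; and
$\psi_1$ or $\psi_8$ in $E_8$. As in \cite{EHW}, let $Q$ be the connected
component of $\nu$ in $\{\nu\}\cup\{\psi_i\mid n_i=0\}$. Let $\gg_Q$ be the
corresponding real simple algebra. A {\em neighbor} is a simple root outside
$Q$ that is joined to $Q$.

An entry ``$A;\,z_1,z_2,\dots$'' denotes the set of $z$ that satisfy (\ref{K})
and either $z\leqq A$ or $z\in\{z_1,z_2,\dots\}$. The first table lists values
for which $\bpi^Q$ is known to be unitary. The hermitian rows are from
\cite{EHW}. The quaternionic rows are from \cite{GW}, whose parameter is
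$k=\dim(V\cap\gm_Q)-2z$; in type $E$ the last value gives the minimal
representation. The column $m$ is used in the proof.
\begin{equation}\label{T1}
\begin{array}{|l|l|c||l|l|c|}\hline
\gg_Q\text{ hermitian}&z&m&\gg_Q\text{ quaternionic}&z&m\\ \hline\hline
\gsu(1,k)&k&1&F_4&4;\,5,11/2&4\\
\gsu(2,k),\ k\geqq2&k;\,k+1&2&E_6&11/2;\,7,8&4\\
\gso(2,2k),\ k\geqq3&k;\,2k-1&2&E_7&17/2;\,11,13&4\\
\gso^*(10)&5;\,7&2&E_8&29/2;\,19,23&4\\
\gso^*(12)&5;\,7,9&3&&&\\
\mathfrak e_{6(-14)}&8;\,11&2&&&\\ \hline
\end{array}
\end{equation}
\begin{equation}\label{T2}
\begin{array}{|l|l|l|}\hline
\gg,\ \nu&\gamma_0&z\\ \hline\hline
G_2,\ \psi_2&n_1\geqq2&1\\
&n_1\leqq1&\text{all}\\ \hline
F_4,\ \psi_4&n_3\geqq1&1\\
&n_3=0,\ n_2\geqq1&2\\
&n_3=n_2=0&\text{all}\\ \hline
F_4,\ \psi_1&n_2\geqq1&1\\
&n_2=0,\ n_3\geqq2&2\\
&\xi_3+n\xi_4,\ n\geqq1&5/2\\
&n\xi_4,\ n\geqq2&5/2;\,4\\
&\xi_3&3\\
&\xi_4&4;\,5\\ \hline
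E_6,\ \psi_2&\xi_1\text{ or }\xi_6&11/2;\,7\\ \hline
E_6,\ \psi_5&0\text{ or }\xi_6&\text{all}\\ \hline
E_7,\ \psi_1&\xi_7&17/2;\,11\\ \hline
E_7,\ \psi_6&n\xi_7,\ n=0,1&6+n/2\\
&n\xi_7,\ n=2,3&6+n/2;\,8\\ \hline
E_7,\ \psi_2&\xi_1+n\xi_7\text{ or }\xi_6+n\xi_7,\ n\geqq1&11/2;\,7\\
&\xi_6&6;\,7\\
&\xi_1&7;\,8,9\\
&0\text{ or }\xi_7&7;\,8,17/2\\ \hline
E_8,\ \psi_1&\xi_7+n\xi_8,\ n\geqq1&17/2;\,11\\
&\xi_7&9;\,11\\
&\xi_8&23/2;\,13,14\\
&0&23/2;\,13,14,29/2\\ \hline
\end{array}
\end{equation}

\begin{theorem}\label{exceptional}
Suppose that $\gg$ is $E_6$ or $E_7$, $\nu=\psi_{\ell-1}$ and $\psi_1\notin Q$.
Then $\bpi_\lambda$ is unitarizable if and only if $\bpi^J$ is, where
$J=\Psi\setminus\{\psi_1\}$; this is decided by Theorem {\rm\ref{classical}} for
$\gso(4,2\ell-6)$. In every other exceptional case, the $z$ for which
$\bpi_\lambda$ is unitarizable are given by {\rm(\ref{T2})} if $\gamma_0$ is
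listed there, and by the row of $\gg_Q$ in {\rm(\ref{T1})} otherwise.
\end{theorem}

The proof fills this section and the next. We begin with type $E$, with
$|\nu|^2=2$, and make two remarks.

First, let $\beta_Q$ be the highest root in $\Delta_1\cap\Delta_Q$. Then
$Z_1$ is the height of $\beta_Q$, and is attained only at $\beta_Q$. To see
this, note that $z_\beta=1+\sum k_i(n_i+1)$ for $\beta=\nu+\sum k_i\psi_i$, and
that $\beta_Q$ is a type. Let $\beta$ be any level $1$ type, and let
$\beta'\in\Delta_1\cap\Delta_Q$ be maximal below it. If $\beta'\ne\beta_Q$, some
$\psi\in Q\setminus\{\nu\}$ has $\la\beta',\psi\ra<0\leqq\la\beta,\psi\ra$. Then
$\beta'+\psi\leqq\beta$, a contradiction. So $\beta\geqq\beta_Q$.

Second, the inequality of Proposition \ref{ind}(1) holds if
\begin{equation}\label{test}
\zeta\geqq0\text{ on }(\Delta^+\setminus\Delta_2)\setminus\Delta_J
\quad\text{and}\quad\zeta\geqq-\tfrac12\text{ on }\Delta_2\setminus\Delta_J .
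\end{equation}
For if $\tau$ has $i$ summands in $\Delta_2$, then
$|\tau|^2\geqq\max(2,i^2)>i$ because $|\nu^*|^2\leqq4$. To check (\ref{test})
we write $\zeta_i=\la\zeta,\psi_i\ra$. We use that roots have connected
support and that every root in $\Delta_2$ lies above $\delta$. The coefficients
of $\delta$ are $(1,2,2,3,2,1)$ for $\nu=\psi_2$, $(2,2,3,4,3,2,1)$ for
$\nu=\psi_1$, and $(0,1,1,2,\dots,2,1)$ for $\nu=\psi_{\ell-1}$. For
$\nu=\psi_8$ it is the highest root.

\case{Necessity for {\rm(\ref{T1})}}\label{nec}
If $\gg_Q$ is hermitian, let $\sigma$ be the sum of the $m$ strongly orthogonal
roots in the cascade that starts at $\beta_Q$. If it is quaternionic, let
$\sigma=2\delta$, the weight of the quartic invariant. Then $\sigma$ is a type
for $\gg_Q$ of level $m$, with $z_\sigma=A$. Its product with a neighbor
$\psi_i$ is $-1$ or $-2$. The cases with product $-2$ and $n_i=1$ are all set
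aside in the theorem, except for $\nu=\psi_{\ell-1}$, $\gamma_0=\xi_2$, which
is treated in \ref{xi2}. So (\ref{levi}) applies.

By Lemma \ref{count}, only $Z_1,\dots,Z_{m-1}$ can be unitary above $A$. The
hermitian rows list $m-1$ such values, the last being $Z_1$. The quaternionic
rows list $m-2$, and there $Z_1$ violates (\ref{K}). So no further values occur
once the listed ones are shown to be unitary. This also covers
$\gamma_0=0$ for $(F_4,\psi_1)$.

\case{The last value}\label{last}
Take $I=J=Q$. If $\gg_Q$ is hermitian and $z=Z_1$, then $\bpi^Q$ is a character.
At a neighbor $\psi_i$ one finds the following.
$$
\begin{array}{|l|l||l|l|}\hline
\gsu(2,k)&\zeta_i\geqq n_i-1/2&\gso^*(12)&\zeta_1=n_1-3/2\\
\gso^*(10),\ \nu=\psi_2&\zeta_i\geqq n_i&\gso^*(10),\ \nu=\psi_5&\zeta_6=n_6-4\\
\mathfrak e_{6(-14)},\ \nu=\psi_1&\zeta_7=n_7+1&
\mathfrak e_{6(-14)},\ \nu=\psi_6&\zeta_7=n_7-7\\ \hline
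\end{array}
$$
For $\nu=\psi_5$ and $\nu=\psi_6$ in this table, (\ref{K}) says $n_6\geqq4$ and
$n_7\geqq8$. For the minimal representations of quaternionic $E_6$ and $E_7$
one has $\zeta_7=n_7$ and $\zeta_8=n_8+\frac12$. So $\zeta$ is dominant and
Proposition \ref{ind} gives unitarity, except for $\gso^*(12)$ with $n_1=1$.

\case{The other values}\label{other}
Take $J=Q$ and $I=Q\setminus\{\nu\}$, so that $\zeta=\lambda-\rho_I$. For
$\gamma_0$ governed by (\ref{T1}) we have the following bounds.
$$
\begin{array}{|l|c|c|c|}\hline
\gg_Q&z\leqq&\la\zeta,\nu\ra\geqq&\text{neighbors: }\zeta_i\geqq\\ \hline\hline
\gsu(1,k),\ \nu\ne\psi_{\ell-1}&k&-(k+1)/2&(k+3)/2\\
\gso(2,2k),\ \nu\ne\psi_{\ell-1}&2k-1&-k&2+k(k-1)/4\\
\gso^*(10)\ \ (n_6\geqq3\text{ if }\nu=\psi_5)&5&-2&4\\
\gso^*(12)&7&-3&11/2\\
\mathfrak e_{6(-14)}\ \ (n_7\geqq5\text{ if }\nu=\psi_6)&8&-3&6\\
\text{quaternionic }E_6&7&-5/2&11/2\\
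\text{quaternionic }E_7&11&-7/2&8\\ \hline
\end{array}
$$
Each root of $\Delta_1\cup\Delta_2$ outside $\Delta_Q$ involves a neighbor. In
the first two rows the neighbors have total coefficient at least $2$ in
$\delta$. Thus (\ref{test}) holds.

Now take the three infinite families of type $E$ in (\ref{T2}), with $z\leqq A$.
Keep $I$ and let $J=\Psi\setminus\{\psi_\ell\}$. Then $\bpi^J$ is unitary by
\ref{small} below. In $E_8$ we have $\la\zeta,\nu\ra\geqq-\frac72$ and
$\zeta_7+\zeta_8\geqq8$. In $E_7$ we have $\la\zeta,\nu\ra\geqq-\frac52$, and
either $\zeta_6+\zeta_7\geqq6$ or $\zeta_1,\zeta_7\geqq4$. So (\ref{test}) holds.
Necessity follows from the type $\delta$ of \ref{small} and from (\ref{levi}).

\case{Case $\nu=\psi_{\ell-1}$}
Let $I=Q\setminus\{\nu,\psi_\ell\}$. Suppose first that $\psi_1\notin Q$, and let
$J=\Psi\setminus\{\psi_1\}$. For $p=2$ the necessary conditions of Section
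\ref{sec4} came from types of level at most $2$. In those types $\psi_3$ has
coefficient $0$, or coefficient $1$ with $\psi_3\in Q$ and hence $n_1\geqq1$.
So they are types for $\gg$. Since $Z_1$ is attained only at $\beta_Q$, they
impose the same conditions for $\gg$.

Conversely, let $\bpi^J$ be unitary. If $I$ has type $A_{k-1}$ and
$I\cup\{\nu\}$ has type $A_k$, then $z\leqq k+1$. So
$\la\zeta,\nu\ra\geqq-(k+3)/2$, while $\zeta_i\geqq(k+3)/2$ at each neighbor
other than $\psi_\ell$. These neighbors have total coefficient at least $2$ in
$\delta+\psi_1$, which gives (\ref{test}), unless $\psi_2\in Q$. In that case
$\zeta_3\geqq k$, so $\la\zeta,\delta+\psi_1\ra\geqq2k+1-2z$. This suffices for
$z<k+1$, and $z=k+1$ is covered by \ref{last}.

The other possibility is case (c) of Theorem \ref{classical}, with $I=D_q$ and
$q=\ell-3$. Then $\la\zeta,\nu\ra=x_2\geqq-q$,
$\la\zeta,\delta\ra=x_1+x_2\geqq-q-1$, and $\zeta_1\geqq q+\frac12$. Again
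(\ref{test}) holds.

Now suppose $\psi_1\in Q$ and $\psi_2\notin Q$. Let $k=\ell-2$ and
$J=\Psi\setminus\{\psi_2\}$, of type $\gsu(2,k)$. For $z\leqq k$ the module
$\bpi^J$ is unitary by \cite{EHW}. We have $\la\zeta,\nu\ra\geqq-(k+1)/2$,
$\zeta_2\geqq(3k-5)/2$ and $\zeta_\ell\geqq1$. So
$\la\zeta,\delta\ra\geqq(k-5)/2\geqq-\frac12$, and (\ref{test}) holds.

\case{Case $G_2$}
Put $n=n_1$ and $u=n+1-2z$, so that (\ref{K}) says $u\geqq-1$. Here
$V=S^3\C^2$. On a type $S^j\C^2$ of level $m$, $c$ is a positive multiple of
$3m(2u+m)+(j+1)^2-(n+1)^2$. For $n\leqq1$ this is nonnegative, since $j\geqq2$
when $m=1$ and $j\geqq n$ when $m=2$. For $n\geqq2$, level $1$ forces
$z\leqq\frac43$, so $z\leqq1$. Proposition \ref{ind} then applies with
$J=\{\nu\}$ and $I$ empty.

\case{Case $(F_4,\psi_4)$}
The types $\nu$ and $\nu+\psi_3$ give necessity. In Bourbaki coordinates write
$\lambda=(u,y_1,y_2,y_3)$. Then (\ref{K}) gives $u\geqq y_1-1\geqq y_2$. So
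$\lambda\geqq0$ on $\Delta^+\setminus\Delta_J$ for $J=\{\psi_2,\psi_3,\psi_4\}$.
Apply Theorem \ref{classical} to $\gsp(1,2)$, and Proposition \ref{ind} with
$I$ empty.

\case{Case $(F_4,\psi_1)$, $\gamma_0\ne0$}
Use coordinates $\lambda=(u,y_1,y_2,y_3)$ for $C_1\times C_3$, with
$\nu=(1,-1,-1,-1)$. Then $2z=y_1+y_2+y_3-u$ and $c=C-C_0+m(2u+m)$. The least
values of $C$ are $0,7,12$, and $C_V=15$.

The first four rows for this case in (\ref{T2}) are the unitary sets
\cite{EHW} for $J=\{\psi_1,\psi_2,\psi_3\}$, of type $\gso(2,5)$. By (\ref{levi})
the types $\nu$, $\nu+\psi_2$, $\nu+\psi_2+\psi_3$ and $2(\nu+\psi_2+\psi_3)$,
respectively, give necessity; in the fourth row $Z_1=4$. If $z\leqq\frac52$
then $u\geqq y_2$, so $\lambda\geqq0$ on $\Delta^+\setminus\Delta_J$, and we
take $I$ empty. For $z=4$ take $I=J$; here $\zeta$ is dominant because
$u+y_1>0$.

For $\gamma_0=\xi_3$ we have $C_0=12$, and the least $C$ at level $1$ is $7$. So
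$u\geqq2$ is necessary, and it makes $c\geqq0$ on all types.

For $\gamma_0=\xi_4$ we have $C_0=7$. Level $1$ has $C=12,24$, and $Z_1=5$. The
level $2$ type $\delta$ has $z_\delta=4$, which gives necessity. If $z\leqq4$, an
obstruction has $C=7-m(2u'+m)$ with an integer $u'\geqq0$. This forces $C=0$ and
$m=1$, which does not occur. If $z=5$ then $u'\geqq-2$, so $C\leqq11$ and hence
$C\leqq7$. Lemma \ref{mean} gives a level $1$ type with $c>0$ and $C\leqq22$,
and there is none.

\section{Prehomogeneity and Covariants for $(L,V)$}\label{sec6}

Finitely many $\gamma_0$ in type $E$ remain. On a type of level $m$,
\begin{equation}\label{cformula}
c=C-C_0+m\bigl(2\la\lambda,\nu^*\ra+m\bigr)/|\nu^*|^2 .
\end{equation}
The level fixes the action of the center of $L'=[L,L]$, and this bounds $C$
from below. If all types have $c\geqq0$ at $z=A$, then all $z\leqq A$ are
unitary. By Proposition \ref{crit}, an obstruction at $z$ has
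$z_\sigma\in\frac12\Z$ and $z_\sigma\leqq z-\frac12$.

\case{Cases decided at level $2$}\label{small}
Take $(E_6,\psi_2)$ with $\gamma_0=\xi_1,\xi_6$, or $(E_7,\psi_1)$ with
$\gamma_0=\xi_7$. At $z=A$ we have $c=C-C_0+m(m-2)/2$. No type is trivial on the
center of $L'$, so $C\geqq C_0$. Since also $A<Z_1$, all types have $c\geqq0$.
As $S^2(V)$ contains the adjoint representation, $\delta$ is a type, and
$z_\delta=A$.

For $(E_7,\psi_2)$ with $\gamma_0=\xi_6$ and $z=6$ we have
$7c=7C-80+12m+2m^2$, and $7C\geqq80,48,96$ for $m=1,2,3$. For $(E_8,\psi_1)$
with $\gamma_0=\xi_7$ and $z=9$ we have $c=C-24+5m+m^2/4$, and
$C\geqq\frac{91}4,13,\frac{91}4$. So $c\geqq0$. In both cases $E_\gamma$ is
$\Lambda^2$ of the vector representation. The smaller constituent of $S^2(V)$ is
$(2,1^4)$ or $\Lambda^3$, and its product with $E_\gamma$ contains the vector
representation, with $c=0$.

Lemma \ref{count} and \ref{last} complete all these cases.

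\case{Case $\nu=\psi_{\ell-1}$, $\gamma_0=\xi_2$}\label{xi2}
We must exclude $z=k+\frac12$, where $k=\ell-2$. Here
$V=\C^2\otimes\Lambda^2\C^5$ or $\C^2\otimes\C^{16}$. The second factor has a
quadratic covariant $q$, with values in $\Lambda^4\C^5$ or $\C^{10}$, and
$q(x)\cdot x=0$. The cubic $q(x_1)\cdot x_2$ therefore generates a copy of
$\C^2\otimes E_\gamma^*$ in $S^3(V)$. This gives a level $3$ type $\C^2$, with
$z_\sigma=k$. At level $2$ we have $C\geqq\frac{36}5$ or $C\geqq\frac{45}4$, so
$Z_2=Z_1=k+1$. Apply Lemma \ref{count}.

\case{Case $(E_6,\psi_5)$, $\gamma_0=n\xi_6$, $n\leqq2$}
Here (\ref{K}) says $z\leqq5+n/2$, and
$$
c=C-\tfrac12n(n+2)+m(7+n-2z)+\tfrac3{10}m^2 .
$$
No two nontrivial constituents of $S(\Lambda^2\C^5)$ are dual. So every type of
positive level is nontrivial on $SL(5)$, and $C\geqq4.8$. This gives $c\geqq0$
at $z=5$ for $n=1,2$. For $n=0$ use $C\geqq8.7,\,4.8,\,6.3,\,7.2,\,11.5$ at
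levels $m=1,\dots,5$, and the same bounds at levels $10-m$.

For $n=1$ and $z=\frac{11}2$, an obstruction has $z_\sigma=5$, so it is $\C^5$ at
level $3$. The constituents of $\C^5\otimes V^*$ have $C=6.3$, where $c=0$, and
$C=14.3$. The bound of Lemma \ref{mean} is $12.4$, so there is no obstruction.

\case{Case $(E_7,\psi_6)$, $\gamma_0=n\xi_7$, $n\leqq4$}
Here (\ref{K}) says $z\leqq7+n/2$, and
$$
c=C-\tfrac12n(n+2)+m(11+n-2z)+\tfrac14m^2 .
$$
The constituents of $S(\C^{16})$ are the Cartan products of powers of $\C^{16}$
and of $q$. Hence the $Spin(10)$--invariants in $S(V)$ form $\C[f]$, where
$f=q(x_1)\cdot q(x_2)$. (This quartic is missing from the table in
\cite[\S4]{OW}.) The type $E_\gamma f^j$ has $z_\sigma=(11+n+j)/2$, and all
other types have $C\geqq9$. So $c\geqq0$ at $z=6+n/2$ if $n\leqq3$. The same holds
for $n=4$, since then $C\geqq\frac{51}4$ for odd $m$, $C\geqq13$ for $m=2$, and
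$C\geqq16$ for the other types with $m=4$.

If $n\leqq2$ and $z\leqq\frac{15}2$, all types of levels $1,2,3$ have $c>0$. So
$E_\gamma f$ is an obstruction when $z>6+n/2$. For $n\geqq2$, the level $2$ type
of \ref{nec} lies in $E_\gamma\otimes q$ and has $z_\sigma=8$; it excludes $z>8$.
It remains to take $n=2,3$ and $z=8$. The only types with
$z_\sigma\leqq\frac{15}2$ are among the $E_\gamma f^j$. These lie in the
submodule generated by that level $2$ type, because $f$ is the invariant pairing
of $q$ with itself.
\medskip

In the last two cases $(L,V)$ is a regular prehomogeneous space. The invariants
of $L'$ form $\C[f]$, and the generic stabilizer has identity component $G_2$ or
$G_2\times G_2$ \cite{SK}. We view a constituent $F$ of $P$ as a homogeneous
covariant. Its value at a generic point is a nonzero homomorphism $F\to E_\gamma$
for the stabilizer. If the values of some homogeneous covariants span that space
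of homomorphisms, then every other one is a combination of them with coefficients
in $\C[f,f^{-1}]$. In particular $V^*$ occurs just once in degree $\deg f-1$, as
the gradient $\nabla f$. Hence
\begin{equation}\label{grad}
\text{an $L$--stable ideal generated in degrees $<\deg f$ contains $\nabla f$
if it contains $f$.}
\end{equation}

\case{Case $(E_7,\psi_2)$, $\gamma_0=0,\xi_7,\xi_1$}
Here $V=\Lambda^3\C^7$ and $\deg f=7$, and $E_\gamma$ is $\C$, $\C^7$ or
$(\C^7)^*$. With $C'=7C$,
$$
7c=C'-C'_0-m(\theta-2m),\qquad\theta=14z-84,\quad14z-90,\quad14z-92 .
$$
Write $\theta_\sigma$ for the value of $\theta$ at $z_\sigma$. Up to duals, the
values $C'\leqq139$ are $0$; $48$ on $\C^7$; $80$ on $\Lambda^2$; $96$ on
$\Lambda^3$; $98$ on the adjoint; $108$ on $S^2$; and $132$, $138$.

The Pfaffian on $\Lambda^2\C^6$ and the quartic on $\Lambda^3\C^6$ are extreme
vectors of covariants $B$ and $B'$, of shapes $(3,1^6)$ and $(2^6)$. At a generic
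point these are the $G_2$--invariant quadratic forms on $\C^7$ and its dual. So
their pairing is a nonzero multiple of $f$.

{\em Let $\gamma_0=0$.} A type with $2z_\sigma\in\Z$ and $z_\sigma\leqq8$ has
$C'\leqq98$ and a $G_2$--fixed vector. So it is $f$, with $z_\sigma=7$, or one of
$\nabla f$, $fV$, $f^2$, with $z_\sigma=8$. All lie in the ideal of $\nabla f$. By
(\ref{grad}) that lies in the ideal of $B'$, which has $z_\sigma=\frac{17}2$. So
there is no obstruction at the listed values, and Lemma \ref{count} excludes
$z=\frac{15}2$. The only other value allowed by (\ref{K}) is $z=9$. There the only
type of level at most $3$ with $c=0$ is $B$. Its shape is not contained in that of
$B'$, so $\cJ\ne\cJ_0$.

{\em Let $\gamma_0=\xi_7$.} Every type must contain the $7$--dimensional
$G_2$--module. Solving $C'=48+m(\theta_\sigma-2m)$ for $z_\sigma\leqq8$ leaves
four types, each of multiplicity one. They are $(\C^7)^*\subset E_\gamma B'$ at
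level $4$, with $z_\sigma=7$; $\Lambda^3$ at level $3$, with $z_\sigma=8$; and two
multiples of $f$ at levels $8$ and $11$, with $z_\sigma=8$. So $z\leqq7$ is
unitary.

Let $z=8$ or $\frac{17}2$. The multiples of $f$ lie in $V\cJ$, since $c<0$ on
$E_\gamma f$. For the level $4$ type, Lemma \ref{mean} with $j=3$ gives
$C'\leqq144$. But $(\C^7)^*\otimes V^*$ has only $C'=96$, where $c\leqq0$, and
$C'=152$. For the level $3$ type at $z=\frac{17}2$, take $j=2$ and
$7\epsilon=80$ to get $C'<150$. But $V\otimes V^*$ has $C'=0,98$, where
$c\leqq0$, and otherwise $C'\geqq168$. So both values are unitary. By Lemma
\ref{count} there are no more, since $Z_1=10$ violates (\ref{K}).

{\em Let $\gamma_0=\xi_1$.} The only type with $2z_\sigma\in\Z$ and
$z_\sigma\leqq\frac{15}2$ is $\C^7\subset E_\gamma B$, of level $3$, with
$z_\sigma=7$. At $z=8$, Lemma \ref{mean} excludes it: the bound is $144$, while
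$\C^7\otimes V^*$ has $C'=80$, where $c=0$, and $C'=150$.

At $z=9$ an obstruction has $\theta_\sigma\leqq27$, so $C'\leqq139$. If
$7\nmid m$ we may take $7\epsilon=96$, by the existence of $G_2$--fixed vectors.
If $7\mid m$ then $C'\leqq48$, since $139$ and $90$ are not values of $C'$. Either
way Lemma \ref{mean} gives a level $1$ type with $c>0$ and $C'\leqq144$. But level
$1$ has only $C'=80$, where $c=0$, and $C'=150$. So $8$ and $9$ are unitary, and
Lemma \ref{count} allows nothing else above $7$.

\case{Case $(E_8,\psi_1)$, $\gamma_0=0,\xi_8$}
Here $V$ is a half--spin module of $Spin(14)$ and $\deg f=8$, and $E_\gamma$ is
$\C$ or $\C^{14}$. Condition (\ref{K}) says $z\leqq15$, and
$$
4c=4(C-C_0)-m(4\theta-m),\qquad\theta=2z-21,\quad2z-22 .
$$
The modules with $C\leqq49$ are the following:
\begin{itemize}
\item the constituents of $\Lambda^j$, $j\leqq7$, with $C=j(14-j)$;
\item those of highest weights $(2),(2,1),(3),(2,1,1)$, with $C=28,39,45,48$;
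\item the Cartan products $S_i$ of a half--spin module with $\Lambda^i$, for
$i=0,1,2$, with $4C=91,147,195$.
\end{itemize}
Under $G_2\times G_2$ we have $\C^{14}=U_1+U_2$, and each half--spin module is
$(\C+U_1)\otimes(\C+U_2)$. So $\Lambda^1$, $\Lambda^2$, $(3)$ and $(2,1,1)$ have no
fixed vector.

The quartic invariant of the Levi factor $E_7$ generates a covariant $R$ with
values in traceless symmetric matrices. At a generic point $x$ it acts by opposite
scalars on $U_1$ and $U_2$, so we may assume $R^2=f$. Let $R$ act on the exterior
algebra as a derivation. The quadratic covariant $\phi\in\Lambda^3$ has value
$\phi_1+\phi_2$ with $\phi_i\in\Lambda^3U_i$. Neither summand vanishes, for
otherwise $R\phi/\phi$ would be a rational invariant of degree $4$. Since
$\la\phi,\phi\ra=0$, the pairing $\la\phi,R\phi\ra$ is a nonzero multiple of $f$.
By (\ref{grad}), each of
\begin{equation}\label{chain}
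f,\qquad\nabla f,\qquad R\phi,\qquad R
\end{equation}
lies in the ideal generated by the next.

Let $\chi=\sum_k\iota_k\phi\wedge\iota_k\phi$, where $\iota_k$ is contraction with
an orthonormal basis. The values of $\phi,\chi,R\phi,R\chi$, of degrees $2,4,6,8$,
generate the algebra of $G_2\times G_2$--invariant forms. For $i\leqq2$ the
invariant maps from $\Lambda^i$ to a half--spin module form a space of dimension
$i+1$. It is spanned by Clifford multiplication on $x$, or on $\nabla f$, composed
with the $k^{th}$ power of the derivation $R$ for $k\leqq i$. These covariants have
degrees $1+4k$, or $7+4k$.

{\em Let $\gamma_0=0$.} The types (\ref{chain}) have $\theta_\sigma=2,5,7,8$. We
solve $4C=m(4\theta_\sigma-m)$ with $\theta_\sigma\in\Z$. For $\theta_\sigma\leqq6$
only powers of $f$ and $\nabla f$ occur. For $\theta_\sigma=7$ we get $\Lambda^j$
with $m\geqq2j$, or $S_1$ with $m=7,21$, or $S_2$ with $m=13,15$. Express such a
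covariant through the ones just listed. By degree, no negative power of $f$ appears,
and every term has a factor $f$, $\nabla f$ or $R$. So it lies in the ideal of $R$.

Thus there is no obstruction for $\theta\leqq2$ or $\theta=5,7,8$. No type of level
less than $8$ has $\theta_\sigma=3,4,6$, and none of level less than $4$ has
$\theta_\sigma=9$. Lemma \ref{count}, applied to $f$ and to $R$, excludes those values.

{\em Let $\gamma_0=\xi_8$.} Every type must contain $U_1$ or $U_2$. For integers
$\theta_\sigma\leqq5$ this leaves $\C^{14}$ with $m=4\theta_\sigma$, and $S_0$ with
$\theta_\sigma=4$ and $m=3,13$. So $\theta\leqq1$ is unitary.

Let $\theta=4$ or $6$. The types above with $m\geqq8$ are multiples of $f=R^2$, so
they lie in the submodule generated by the level $4$ type $\C^{14}$. For that type,
Lemma \ref{mean} with $j=3$ gives $4C\leqq143$. But $\C^{14}\otimes V^*$ has only
$4C=91$, where $c\leqq0$, and $4C=147$. For the level $3$ type at $\theta=6$, take
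$j=2$ and $\epsilon=\frac{91}4$ to get $C<35$. But $S_0\otimes V^*$ has $C=0,24$,
where $c\leqq0$, and otherwise $C\geqq40$. So $z=13$ and $z=14$ are unitary. By Lemma
\ref{count} there are no more values, since $Z_1=16$ violates (\ref{K}).
\medskip

This completes the proof of Theorem \ref{exceptional}. \eop

\section{Unitarity and $K_0$--types}\label{sec7}

Propositions \ref{transfer} and \ref{crit}, with the two classifications, give
the main result.

\begin{theorem}\label{main}
Let $G_0$ be as in Section {\rm\ref{sec2}}, with any Borel -- de Siebenthal system,
and let $E_\gamma$ be any irreducible $L_0$--module. The lowest $K_0$--type
$H^s(Y;\cO(\E_\gamma))$ is nonzero if and only if $\la\lambda+\rho_1,\delta\ra>0$.
On that whole range the following hold.

{\rm 1.} The Harish--Chandra module $\pi_\lambda$ of $H^s(D;\cO(\E_\gamma))$ is
$K_1$--admissible, with $K_0$--spectrum
$\sum_{m\geqq0}H^s(Y;\cO(\E_\gamma\otimes S^m(V)))$. The lowest $K_0$--type has
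multiplicity $1$ and generates the unique irreducible submodule $\bpi_\lambda$.

{\rm 2.} $\bpi_\lambda$ is unitarizable if and only if $(\gamma_0,z)$ is listed in
Theorem {\rm\ref{classical}} or Theorem {\rm\ref{exceptional}}.

{\rm 3.} In that case the multiplicity of $H^s(Y;\cO(\E_{\gamma+\sigma}))$ in
$\bpi_\lambda$ is that of $E_{\gamma+\sigma}$ in $(E_\gamma\otimes S(V))/\cJ_0$.
Here $\cJ_0$ is generated by the types $\sigma\ne0$ with $|\lambda+\sigma|=|\lambda|$.
\end{theorem}

\noindent{\bf Remark.} Take $G_0$ split of type $E_8$ and let $\E_\gamma$ be a line
bundle. The lowest $K_0$--type is the space of harmonic polynomials of degree
$k=30-2z$ on $\C^{16}$, and (\ref{K}) says $k\geqq0$. The discrete series of
\cite{OW} is the range $k\geqq31$, and the weakly fair range is $k\geqq9$. By
Theorem \ref{main}, $\bpi_\lambda$ is unitarizable exactly when
$$
k\in\{1,2,4\}\quad\text{or}\quad k\geqq7 .
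$$
At $k=7,4,2,1$ the ideal $\cJ_0$ contains the octic invariant $f$, its gradient, the
sextic covariant $R\phi$, and the quartic covariant $R$, respectively. This confirms
the link between relative invariants and the continuation that was anticipated in
\cite{OW}. \hfill$\diamondsuit$

\end{document}
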